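\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumitem}

\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\len}{len}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\sq}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main-thm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title{Quadratic Gr\"obner bases and the pinched Veronese}
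\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The pinched Veronese is a Koszul algebra with no quadratic Gr\"obner basis in its toric coordinates. Conca, De Negri, and Rossi ask whether it has one in some other coordinates. We give a partial answer that holds in every coordinate system and for every Koszul isomorphic projection of the cubic Veronese surface from a point. No lexicographic or reverse lexicographic Gr\"obner basis is quadratic. For an arbitrary monomial order, a quadratic initial ideal would have to define a scheme with embedded components. Finally, such an algebra is LG-quadratic only if it is G-quadratic. The question remains open for other orders when embedded components are allowed.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and $R$ a standard graded $k$-algebra. We call $R$ \emph{G-quadratic} if its defining ideal has a Gr\"obner basis of quadrics for some choice of coordinates and monomial order. We call it \emph{LG-quadratic} if it is the quotient of a G-quadratic algebra by a regular sequence of linear forms. Either property implies that $R$ is Koszul. Showing that a given Koszul algebra has neither property is usually hard, because all coordinate systems must be considered. A standard test case is the \emph{pinched Veronese}
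\[
PV = k[t_0^3,\ t_0^2t_1,\ t_0^2t_2,\ t_0t_1^2,\ t_0t_2^2,\ t_1^3,\ t_1^2t_2,\ t_1t_2^2,\ t_2^3],
\]
which Caviglia proved to be Koszul \cite{Cav}.

\begin{question}[{\cite[2.15]{CDR}}]\label{q}
Is $PV$ G-quadratic?
\end{question}

A computation of the Gr\"obner fan shows that the answer is negative in the toric coordinates \cite{CDR}. Caviglia and Conca \cite{CC} placed $PV$ in a family of Koszul algebras, namely the projections of the cubic Veronese surface from points off its variety of secant planes. They also listed necessary conditions on a quadratic initial ideal: it must have the right Hilbert series and large enough Betti numbers, and its radical must be pure and connected in codimension one. Many monomial ideals meet these conditions, and they could not exclude them, for $PV$ or for any other member of the family \cite[\S 4]{CC}. Recently Berghofer showed that $PV$ has no Koszul filtration \cite{Ber}. This does not decide Question~\ref{q}, since a G-quadratic algebra need not have a Koszul filtration \cite{BNTW}.

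We do not settle Question~\ref{q} completely. We answer it for the two standard monomial orders and for all degenerations without embedded components, with no restriction on the coordinates. The following statement collects Theorems \ref{unmixed}, \ref{lex}, \ref{revlex}, and \ref{lift}.

\begin{main-thm}
Let $k$ be algebraically closed of characteristic zero. Let $R=S/I$ be the coordinate ring of the projection of the cubic Veronese surface from a point off its variety of secant planes, for example $R=PV$. Choose any coordinates on $S$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The lexicographic and reverse lexicographic initial ideals of $I$ are not generated by quadrics.
\item If $J$ is a quadratic initial ideal of $I$ for any monomial order, then $\Proj S/J$ has an embedded component.
\item If $R$ is LG-quadratic, then it is G-quadratic.
\end{enumerate}
\end{main-thm}

In \S\ref{prelim} we collect the facts we need about these algebras and about quadratic initial ideals. Part (b) is proved in \S\ref{curves} by degenerating twisted cubics; the argument applies to any variety on which two general points are joined by a curve of degree at most three. Part (a) is proved in \S\ref{orders} and part (c) in \S\ref{lifts}.

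\begin{notation}
Throughout, $k$ is algebraically closed of characteristic zero and $P=k[t_0,t_1,t_2]$. We fix a three-dimensional space $\NN\subseteq P_2$ of conics with no common zero, and we set $W=\NN P_1\subseteq P_3$. Since $\NN$ is spanned by a regular sequence, $W$ is the kernel of a nonzero functional $\xi\colon P_3\to k$. Put $S=\Sym W$ and $R=k[W]=S/I$, with $W$ in degree one. These are the algebras of the Main Theorem \cite{CC}, and $\NN=\sq{t_0^2,t_1^2,t_2^2}$ gives $PV$. Angle brackets denote linear spans. For $U\subseteq W$ we write $UR$ and $UP$ for the ideals generated in $R$ and in $P$, and $(U)=I+US$.
\end{notation}

\section{Quadratic Initial Ideals and Their Graphs}\label{prelim}

The ring $A=P/\NN P$ is Gorenstein with Hilbert function $1,3,3,1$, so $\xi$ induces a perfect pairing between $P_1$ and $P_2/\NN$. For $h\in P_2\setminus\NN$, set
\[
h^\perp=\{\ell\in P_1 : \xi(\ell h)=0\}.
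\]
This space has dimension two, so it defines a point $q_h\in\PP^2$. The module $\NN P/\NN^2P$ is free over $A$ on a basis of $\NN$, which gives the following at once.

\begin{lemma}\label{net}
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $R_j=P_{3j}$ for $j\ge2$. Hence $(UR)_j=(UP)_{3j}$ for $U\subseteq W$ and $j\ge3$.
\item If $h\in P_2\setminus\NN$ and $v\in W$, then $hv\in\NN W$ if and only if $v\in h^\perp\NN$.
\item If $0\ne f\in\NN$ and $y\in P_3\setminus W$, then $fy\notin\NN W$.
\end{enumerate}
\end{lemma}

By (a), $R$ has colength one in the third Veronese subring of $P$, so $H^1_\mm(R)\ne0$. Moreover, $\xi$ is not in the span of a subscheme of length at most three of the Veronese surface. Otherwise the conics through that subscheme would lie in $\NN$ and hence span it, and $\NN$ would have a base point. In particular, $W$ embeds $\PP^2$ in $\PP^8$.

Now choose a basis of $W$ as variables and a monomial order, and suppose that $J=\init I$ is quadratic. Call a variable $v$ \emph{nilpotent} if $v^2\in J$ and \emph{free} otherwise. Call distinct variables \emph{adjacent}, or \emph{neighbors}, if their product is not in $J$. For a set $T$ of variables, let $H_T$ be the Hilbert function of $k[T]/(J\cap k[T])$. For a subspace $K\subseteq W$, let $\init K$ be its set of leading variables. We say that $K$ is \emph{adapted} if $\init (K)=J+(\init K)$. In that case $R/KR$ has Hilbert function $H_T$, where $T$ is the complement of $\init K$.

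The first lemma is the usual reverse lexicographic calculus, as in the work of Ene, Herzog, and Hibi on linear flags \cite{EHH}.

\begin{lemma}\label{colon}
Suppose that the order is reverse lexicographic. Let $K$ be adapted, and let $x$ be the smallest variable outside $\init K$. Then $K+\sq{x}$ is adapted, and $(KR:x)$ is generated by an adapted subspace $K^x$ with
\[
\init K^x=\init K\cup\{v: xv\in J\}.
\]
If $x$ is nilpotent, then $x\in K^x$. If $x$ is free, then $x$ is a nonzerodivisor on $R/K^xR$.
\end{lemma}

\begin{proof}
Use $K$ to eliminate the variables in $\init K$. Then $x$ is the smallest remaining variable, so taking initial ideals commutes both with adding $x$ and with taking the colon by $x$ \cite[15.12]{Eis}. The ideal $(J:x)$ is generated by $J$ and the variables $v$ with $xv\in J$, and it equals $(J:x^2)$ when $x$ is free.
\end{proof}

\begin{lemma}\label{step}
If $K$ and $K+\sq{e}$ are adapted, then $(KR:e)$ is generated by linear forms.
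\end{lemma}

\begin{proof}
We may assume that $e$ has leading variable $v\notin\init K$. Then $\init((K):e)\subseteq(\init(K):v)$. The two ideals have the same Hilbert function, so they are equal. The second is generated by $J$ and variables.
\end{proof}

For $q\in\PP^2$, let $\mathfrak p_q\subseteq S$ be the ideal of its image, and let $u(q)$ be the smallest variable that does not vanish at $q$. Then $\init\mathfrak p_q$ is generated by the variables other than $u(q)$. In particular, $u(q)$ is free, and $u(q)\notin\init K$ whenever $K$ vanishes at $q$.

\begin{lemma}\label{support}
Let $I\subseteq\fa\subseteq\fb$ be graded ideals with $\fa_j\ne\fb_j$ and $\mathfrak p_q\fb_j\subseteq\fa$ for $j\gg0$. For $j\gg0$ there is a monomial $\mu\in\init\fb\setminus\init\fa$ of degree $j$, and $v\mu\in\init\fa$ for every variable $v\ne u(q)$. If moreover $\init\fb=\init\fa+(v_0)$ for a variable $v_0$, then $\mu=v_0u(q)^{j-1}$.
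\end{lemma}

\begin{proof}
The first assertion follows from $\init\mathfrak p_q\cdot(\init\fb)_j\subseteq\init\fa$. For the second, write $\mu=v_0\mu'$. If a variable $v\ne u(q)$ divided $\mu'$, then $\mu/v\in\init\fb$, and so $\mu\in\init\fa$.
\end{proof}

Finally, suppose that $T$ contains no two adjacent free variables. Then $H_T$ is eventually constant, and we call its eventual value the \emph{length} $\len T$. It counts the pairs $(u,\tau)$ in which $u\in T$ is free and $\tau\subseteq T$ is a possibly empty set of pairwise adjacent nilpotent neighbors of $u$. By considering the partitions of $3$, one sees that a set of length $3$ contains a three-element subset of length $3$. We call such a subset a \emph{triple}. A triple has Hilbert function $1,3,3,\dots$, and each of its nilpotent variables has a free neighbor in the triple.

\section{Degenerations Without Embedded Components}\label{curves}

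In this section $X\subseteq\PP^N$ is any integral projective variety of dimension $d\ge1$ on which two general points lie on an integral curve of degree at most three. Let $B=S'/I_X$ be its coordinate ring, let $J$ be an initial ideal of $I_X$, and let $\Delta$ be the simplicial complex of $\sqrt J$. By \cite{KS}, $\Delta$ is pure of dimension $d$. The following proposition uses the standard fact that chains of curves specialize; see \cite{Kol}.

\begin{prop}\label{near}
For any two facets $F_1,F_2$ of $\Delta$, some facet meets both.
\end{prop}

\begin{proof}
Let $\mathcal X\to\mathbb A^1$ be the flat Gr\"obner degeneration of $X$ to $X_0=\Proj S'/J$ \cite[15.17]{Eis}. The fiber product $\mathcal X\times_{\mathbb A^1}\mathcal X$ is flat over $\mathbb A^1$, so it is the closure of its open subset $X\times X\times\mathbb G_m$. Every pair of points of $X_0$ is therefore the limit, over a discrete valuation ring, of a general pair of points of $X$. After a finite base change, that pair lies on a geometrically integral curve of degree at most three. The flat limit $D\subseteq X_0$ of this curve is connected, by Zariski's connectedness theorem, and it has at most three irreducible components.

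Apply this to points $p_1,p_2$ whose nonzero coordinates are indexed exactly by $F_1$ and $F_2$. Each component of $D$ lies in the coordinate subspace of a facet, and for a component through $p_i$ that facet must be $F_i$. A chain of at most three components joins $p_1$ to $p_2$, and consecutive components lie in facets that meet.
\end{proof}

\begin{thm}\label{unmixed}
If $J$ is quadratic and $\Proj S'/J$ has no embedded components, then $H^1_\mm(B)=0$. In particular, every quadratic initial ideal of the ideal $I$ of $R$ defines a scheme with an embedded component.
\end{thm}

\begin{proof}
We use the terminology of \S\ref{prelim}. The faces of $\Delta$ are the sets of pairwise adjacent free variables. For a set $\tau$ of pairwise adjacent nilpotent variables, let $x_\tau$ be their product, and let $\Delta_\tau$ be the subcomplex of $\Delta$ induced on their common free neighbors. As a module over the polynomial ring on the free variables,
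\[
S'/J=\bigoplus_\tau x_\tau\, k[\Delta_\tau].
\]

Let $\sigma\neq\emptyset$ be a facet of $\Delta_\tau$, and choose $\tau'\supseteq\tau$ maximal with $\sigma\in\Delta_{\tau'}$. The annihilator of $x_{\tau'}\prod_{v\in\sigma}v$ is generated by the variables outside $\sigma$, so these variables generate an associated prime of $J$. By hypothesis, $\sigma$ is a facet of $\Delta$. Thus each $\Delta_\tau$ is either $\{\emptyset\}$ or pure of dimension $d$.

Any two facets of $\Delta_\tau$ meet or are joined by an edge of $\Delta$, by Proposition~\ref{near}. Such an edge belongs to $\Delta_\tau$, because $\Delta_\tau$ is induced. So each $\Delta_\tau\neq\{\emptyset\}$ is connected and has no isolated vertex. Hochster's formula \cite[5.3.8]{BH} now gives $H^1_\mm(k[\Delta_\tau])=0$ for all $\tau$, whence $H^1_\mm(S'/J)=0$. Local cohomology can only grow on passing to an initial ideal \cite{Sba}, so $H^1_\mm(B)=0$.

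For the last statement, lines in $\PP^2$ map to twisted cubics on $\Proj R$, while $H^1_\mm(R)\ne0$.
\end{proof}

\begin{example}
Let $\Delta$ be the flag complex with facets
\[
or_1r_2,\quad or_2r_3,\quad or_3r_4,\quad or_4r_1,\quad r_3r_4s_1,\quad r_4s_1s_2,\quad s_1s_2s_3,
\]
and add a nilpotent variable adjacent to $o,r_1,r_2,s_1,s_2,s_3$. The resulting quadratic monomial algebra has Hilbert function $9$ in degree one and $\binom{3j+2}{2}$ in degrees $j\ge2$, just as $R$ does. Its radical is pure and connected in codimension one. It has no embedded components, so by Theorem~\ref{unmixed} it is not a Gr\"obner degeneration of $R$.
\end{example}

\section{Lexicographic and Reverse Lexicographic Orders}\label{orders}

We now return to $R$. A quadratic lexicographic Gr\"obner basis restricts to a quadratic Gr\"obner basis after the largest variable is eliminated. The lexicographic half of part (a) therefore follows from the next result.

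\begin{thm}\label{lex}
If $U\subseteq W$ is a hyperplane, then the algebra $k[U]$ is not defined by quadrics.
\end{thm}

\begin{proof}
Suppose that it is, and put $Y=\Proj k[U]\subseteq\PP^7$. This is the projection of the Veronese surface $V\subseteq\PP^9$ from a line $L$ through $\xi$. Let $\sigma_2$ and $\sigma_3$ be the unions of the spans of the subschemes of $V$ of length two and three. Recall that $\sigma_3$ is a hypersurface and that $\xi\notin\sigma_3$.

Suppose first that $L$ contains a point of $\sigma_2\setminus V$. That point lies in the span of a twisted cubic on $V$. This span is contained in $\sigma_2$, so it does not contain $L$, and the twisted cubic projects onto a plane cubic. Since $Y$ is cut out by quadrics, it contains the whole plane. This is absurd, as $Y$ is an irreducible nondegenerate variety of dimension at most two.

Suppose next that $L$ misses $\sigma_2$. Then $V\to Y$ is an isomorphism, so $Y$ contains no line. But $L$ meets $\sigma_3$, so some subscheme of length three projects into a line, and that line must lie in $Y$.

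In the remaining case, $U$ consists of the cubics in $W$ that vanish at a point $p\in\PP^2$. Let $\ell_1,\ell_2$ be linear forms defining $p$. Write $\NN=\sq{f_1,f_2,f}$ with $f_1(p)=f_2(p)=0$ and $f(p)\ne0$. Then
\[
U=\sq{f_1,f_2}P_1\oplus\sq{u_1,u_2},\qquad u_i=f\ell_i.
\]
Let $\Lambda\subseteq\PP^7$ be the line defined by the first summand, and let $\phi(u_1,u_2)$ be the restriction to $\Lambda$ of a quadratic relation. Then $f^2\phi(\ell_1,\ell_2)\in(f_1,f_2)(\ell_1,\ell_2)$. Since $f$ is a nonzerodivisor modulo $(f_1,f_2)$, we have $\phi(\ell_1,\ell_2)\in\sq{f_1,f_2}$. But $f_1,f_2$ are minimal generators of their ideal locally at $p$, so $\phi=0$. Hence $\Lambda\subseteq Y$.

The system $U$ defines a morphism from the blowup of $\PP^2$ at $p$ onto $Y$. If some conic in $\sq{f_1,f_2}$ is smooth at $p$, then the preimage of $\Lambda$ is finite, which contradicts $\Lambda\subseteq Y$.

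So $f_1,f_2$ are coprime quadratic forms in $\ell_1,\ell_2$. Choose $t\in P_1$ with $t(p)\ne0$, and put $a_i=tf_i$. Then
\[
U=\sq{u_1,u_2}\oplus\sq{a_1,a_2}\oplus U',\qquad U'=\Sym^3\sq{\ell_1,\ell_2},
\]
and the three summands vanish to orders $1$, $2$, and $3$ at $p$. We have seen that no quadratic relation involves the products $u_iu_j$. None involves the products $u_ia_j$ either, because their leading forms at $p$ are the independent cubics $\ell_if_j$. So every quadratic relation lies in the ideal $(a_1,a_2)^2+(U')$ of $\Sym U$. The cubic relation $f_1(u_1,u_2)a_2-f_2(u_1,u_2)a_1$ does not.
\end{proof}

The reverse lexicographic case takes longer.

\begin{thm}\label{revlex}
No reverse lexicographic initial ideal of $I$, in any coordinates, is quadratic.
\end{thm}

For the rest of the section we assume that $J=\init I$ is quadratic for the reverse lexicographic order with $x_1<x_2<\dots<x_9$. We regard the variables as cubics in $W$, and we compare ideals of $R$ and $P$ in large degrees by Lemma~\ref{net}(a).

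Put $a=x_1$, $b=x_2$, and $U=\sq{a,b}$. Write $a=ga'$ and $b=gb'$ with $a',b'$ coprime, and fix $y\in P_3\setminus W$. The element $ay\in R_2$ is not in $aR$, but it is annihilated by $R_+$ modulo $aR$. By Lemma~\ref{colon}, the ideal $(aR:b)$ is generated by an adapted subspace
\[
C=a'H,\qquad H=\{h\in P_{\deg g}:\xi(a'h)=\xi(b'h)=0\},
\]
and it agrees with $a'P$ in degrees $j\geq2$. Since it contains $ay$, we have $C\ne\sq a$. Hence $\deg g$ is $1$ or $2$, and the next two propositions complete the proof of Theorem~\ref{revlex}.

\begin{prop}
The degree of $g$ is not $1$.
\end{prop}

\begin{proof}
Suppose that $\deg g=1$. Since $C$ generates $a'P$ in large degrees, $H$ has no base point. So $H=P_1$, and $\LL=\sq{a',b'}$ is a pencil in $\NN$. The conic $a'$ does not divide $g$, so $b^2\notin aP$ and $b$ is free. Thus $b$ is a nonzerodivisor on $R/CR$, and $a'$ is coprime to $b$. The space $C+\sq b$ is adapted and defines a finite scheme. Therefore:
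\begin{equation}\label{noedge}
\text{no two free variables outside $\init C\cup\{b\}$ are adjacent.}
\end{equation}

Let $c$ be the smallest variable not in $g\NN$, and let $U'$ be the span of the variables below it. Then $U'$ is $U=g\LL$ or $g\NN$. Set $K=(U')^c$.

\smallskip
\emph{Case 1: $c=gh$ for some $h\in P_2\setminus\NN$.} Lemma~\ref{net}(b) gives $K\subseteq h^\perp\NN$, so $K$ vanishes at $q=q_h$. If $U'=g\NN$, then $KR=(U'R:c)$ contains $R_2$, which is impossible. So $U'=U$ and $c=x_3$.

We have $c\notin C+U$, because $g\nmid a'$. We may therefore apply Lemma~\ref{colon} to $C+\sq b$. The space $(C+\sq b)^c$ contains $C+K$, and its set of leading variables is $\init C\cup\init K$. Comparing dimensions gives $\init C\cap\init K=\init(C\cap K)$. Now $C\cap K=a'h^\perp$, since $c\cdot a'\ell=a\cdot h\ell$. So
\[
\init C=\init(a'h^\perp)\cup\{v_0\}\quad\text{with } v_0\notin\init K.
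\]
Lemma~\ref{support}, applied to $(a'h^\perp)\subseteq(C)$, shows that $v_0u(q)^j\notin J$ for $j\gg0$. As $u(q)\notin\init K$, this monomial is not in $J+(\init K)=\init(K)$. It is in $\init(C)$, however, and $(C)\subseteq(K)$ in large degrees because $ca'\in aP$. This is a contradiction.

\smallskip
\emph{Case 2: $g\nmid c$.} Then $c^2\notin U'R$, so $c$ is free and $R/KR$ has positive depth. Also $K\subseteq gP_2$.

If $gh\in K$ with $h\notin\NN$, then $c\in h^\perp\NN$ by Lemma~\ref{net}(b), and $g\in h^\perp$. Two such conics $h$ that are independent modulo $\NN$ would force $c\in g\NN$. So $K$ has dimension at most one modulo $g\NN$. On the other hand, $ay\in KR$, while $ay\notin g\NN R$ by Lemma~\ref{net}(c). So this dimension is exactly one.

The five-dimensional space $W\cap gP_2$ is therefore not contained in $K$. Since $R/KR$ has positive depth, $KR$ cannot agree with $gP$ in large degrees. It follows that $g\NN\not\subseteq K$, so that $U'=U$. It also follows that $c\notin C+U$, since otherwise $cg\in UP$. Hence
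\[
K=U+\sq{gh}\ \text{ with } h\notin\NN,\qquad \init K=\{a,b,v\},\qquad c\notin\init C.
\]

The element $ay$ is a nonzero socle element of $R/UR$ lying in $KR$. The leading monomial of its normal form is thus divisible by $v$ and annihilated by $v$ modulo $J+(a,b)$. So $v$ is nilpotent, and every free variable other than $a,b,c$ is adjacent to $c$.

Since $ch\in\LL P$ and $h\notin\LL$, the cubic $c$ vanishes at some base point $q$ of $\LL$. So do $b$ and $C$. Then $u(q)$ is a free variable outside $\init C\cup\{b\}$ and different from $c$. It is adjacent to $c$, contrary to \eqref{noedge}.
\end{proof}

\begin{prop}
The degree of $g$ is not $2$.
\end{prop}

\begin{proof}
Suppose that $\deg g=2$. Rename the linear forms $a',b'$ as $m,m'$, and let $p$ be their common zero. Then $H$ has dimension four and contains $\NN$, so it has no base point.

The space $C^+=W\cap mP_2$ has dimension five, and $C^+/C$ lies in the socle of $R/CR$. So $b$ is a zerodivisor on $R/CR$, and Lemma~\ref{colon} gives $b\in C$. Hence $g=m\ell$ for a linear form $\ell$, and
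\[
UP=m\ell(m,m').
\]
Write $\init C=\{a,b,z_1,z_2\}$ and $\init C^+=\init C\cup\{z\}$, and call the other four variables \emph{line variables}. We record three facts.
\begin{itemize}
\item The variable $z$ is nilpotent and is adjacent to no line variable, because it is the leading variable of a socle element of $R/CR$.
\item The line variables have Hilbert function $3j+1$, and $u(p)$ is one of them.
\item One of $z_1,z_2$, say $z_2$, is nilpotent. Indeed, apply Lemma~\ref{support} to the ideals of $S$ determined by $UP\subseteq m\ell P$. We obtain a monomial in $\init(C)\setminus\init(U)$ that is annihilated by both $z_1$ and $z_2$ modulo $\init(U)$, and it is divisible by one of them.
\end{itemize}

\smallskip
\emph{Step 1. Let $U'$ be $U$ or $\sq{a,b,x_3}$. Suppose that $C+U'$ is adapted, that $U'\cap C=U$, and that $(U'P:m)=\ell(m,m')$. Then the smallest variable $d$ outside $U'$ is not in $C+U'$.}

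Suppose that $d\equiv mh_1$ modulo $U'$, with $h_1\in H\setminus\sq{\ell m,\ell m'}$. If $\ell\mid h_1$, then $\ell P_1\subseteq H$. This says that $\ell m,\ell m'\in\NN$, which is impossible because independent conics in $\NN$ are coprime. So $\ell\nmid h_1$.

We claim that $h_1(p)=0$. In large degrees, $(U'R:d)$ is $(\ell(m,m'):h_1)$. If $h_1(p)\ne0$, then $p$ is an associated point of this ideal and $mh_1$ vanishes at $p$, so $d$ is not free. By Lemma~\ref{colon}, $mh_1^2\in\ell(m,m')$. This forces $\ell$ to be proportional to $m$, and then $h_1(p)=0$ after all.

By the Hilbert--Burch theorem, $\fy=(\ell m,\ell m',h_1)$ is the saturated ideal of a scheme $Y$ of length three. Its quadratic part consists of the conics in $H$ through $p$. Write $H=\fy_2\oplus\sq{h_2}$, and note that $h_2$ has no zero on $Y$. Both $U'+\sq d$ and $U'+\sq{d,mh_2}=C+U'$ are adapted. By Lemma~\ref{step}, the colon of the first by $mh_2$ is generated by elements of $W$. In large degrees this colon is $(\fy:h_2)=\fy$. So $W\cap\fy$ cuts out $Y$.

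Now $\fy$ contains the pencil $\LL$ of conics in $\NN$ through $p$. Write $\NN=\LL\oplus\sq f$. Then $f$ has no zero on $Y$, and $\fy$ contains no linear form, so $W\cap\fy=\LL P_1$. This space cuts out a scheme of length four, a contradiction.

\smallskip
\emph{Step 2. The variable $c=x_3$ is a line variable and is divisible by $\ell$.}

Put $K=U^c$. Step 1 gives $c\notin C$. Suppose that $c=mh\in C^+\setminus C$, so that $c=z$. Then $\init K$ contains every variable except possibly $z_1$ and $z_2$. Hence $\dim K\ge7$ and $K+C=W$. If $\ell\nmid h$, then $K\subseteq W\cap\ell P_2$, which has dimension five. If $\ell\mid h$, then $K$ and $C$ both vanish at $p$. Both cases are contradictory.

So $m\nmid c$. Thus $c$ is a free line variable, $K\subseteq C^+$, and $z\in\init K$. If $\ell\nmid c$, then $K\subseteq m\ell P_1$, so $K=m\ell P_1$ and $\init K=\{a,b,z\}$. Lemma~\ref{support} then makes $z$ adjacent to the line variable $u(p)$, which is false.

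\smallskip
Write $c=\ell e$ and $U_3=\sq{a,b,c}$, so that $U_3P=\ell(m^2,mm',e)$. The ring $R/U_3R$ has Hilbert polynomial $3j+1+\lambda$, where $\lambda=3$ if $e(p)=0$ and $\lambda=2$ otherwise. The space $C+\sq c$ is adapted and defines a scheme of length three, so the three line variables other than $c$ form a triple $\Lambda$. From now on, neighbors are taken within $\Lambda\cup\{z,z_1,z_2\}$.

\smallskip
\emph{Step 3. The variable $z_1$ is free, and its neighbors form a triple $T$ not containing $z$. The neighbors of $z_2$ in $\Lambda$ have length $\lambda$.}

Since $\dim R/U_3R=2$, there are two adjacent free variables, and one of them must be $z_1$. Let $T$ be its set of neighbors. Comparing multiplicities gives $\len T=3$.

In degree $j$, exactly $\sum_{i\le j}H_T(i)$ standard monomials of $R/U_3R$ are not annihilated by $z_1$. The ideal determined by $\ell P$ has dimension $\lambda$ modulo $U_3R$ in large degrees. It is annihilated by the square of an element of $C$ with leading variable $z_1$. So at least $\lambda$ standard monomials are annihilated by $z_1^2$, and hence by $z_1$. Therefore
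\[
\sum_{i\le j}H_T(i)\le3j+1\qquad(j\gg0).
\]
As $T$ contains a triple, it is a triple. It does not contain $z$, which has no free neighbor in $T$.

It follows that $3j-2$ standard monomials of degree $j$ are divisible by $z_1$. Hence $\len(\Lambda\cup\{z,z_2\})=3+\lambda$. The set $\Lambda$ contributes $3$ and $z$ contributes nothing, so the neighbors of $z_2$ in $\Lambda$ have length $\lambda$.

\smallskip
\emph{Step 4. We have $\lambda=3$ and $T=\Lambda$.}

If $\lambda=2$, then $KR$ agrees with $(m^2,mm')$ in large degrees, so $R/KR$ has Hilbert polynomial $3j+2$. All four line variables lie outside $\init K$, and they account for $3j+1$. So $z_1$ or $z_2$ also lies outside $\init K$. In either case the excess over $3j+1$ is unbounded. For $z_1$, this is because it is free and adjacent to $c$. For $z_2$, it is because $z_2$, $c$, and some free variable of $\Lambda$ are then pairwise adjacent. Hence $\lambda=3$.

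So $z_2$ is adjacent to every element of $\Lambda$. If $z_2\in T$, then $\len T=2\len(T\setminus\{z_2\})$ is even. Therefore $T=\Lambda$.

\smallskip
\emph{Step 5. There is no choice for $d=x_4$.}

Since $e(p)=0$, the ideal $U_3P$ is saturated, again by Hilbert--Burch, and $(U_3P:m)=\ell(m,m')$. In particular, $R/U_3R$ has no nonzero linear form generating an ideal of finite length. Step 1 excludes $d=z_1$ and $d=z_2$. The variable $z$ has no free neighbor, so it generates an ideal of finite length in $S/(J+(a,b,c))$. This excludes $d=z$.

So $d\in\Lambda$. Put $K'=U_3^d$. The variables $z_1,z_2$ lie outside $\init K'$, and so does a free variable of $\Lambda$, namely $d$ or one of its neighbors. Thus $R/K'R$ has dimension two. Its one-dimensional support must be the line $\ell=0$, so it has multiplicity three. This multiplicity is $\len(\Lambda\setminus\init K')$, so $\Lambda$ is disjoint from $\init K'$. Hence $\init K'=\{a,b,c,z\}$. Then $K'R/U_3R$ is a nonzero ideal of finite length generated by a linear form, which is the final contradiction.
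\end{proof}

\section{Linear Lifts}\label{lifts}

It remains to show that adding variables gains nothing. The vanishing in the next proof is the familiar criterion of Zak and L'vovsky for a variety to extend only to cones \cite{Lv}. We apply it to the coordinate ring, which here is not normal.

\begin{prop}\label{cone}
Let $B$ be a standard graded algebra, and let $T_1,\dots,T_r$ be a regular sequence of linear forms with $B/(T_1,\dots,T_r)\cong R$. Then $B\cong R[T_1,\dots,T_r]$.
\end{prop}

\begin{proof}
Let $N$ be the normal bundle of $\Proj R\cong\PP^2$ in $\PP^8$. There is an exact sequence on $\PP^2$
\[
0\to\OO(1)^3\to W^*\otimes\OO(3)\to N\to0.
\]
It gives $H^0(N\otimes\OO(-3))=W^*$ and $H^0(N\otimes\OO(-3e))=0$ for $e\ge2$. Since $R$ is a domain, $\Hom_S(I,R)_{-e}$ embeds in $H^0(N\otimes\OO(-3e))$. So every element of degree $-1$ is induced by a derivation $\partial\in W^*$, and there are no nonzero elements of lower degree.

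Write $B=S[T]/\tilde I$. Then $B$ is flat over $k[T]$, and $\tilde I$ is generated by homogeneous lifts $\tilde f_i$ of generators $f_i$ of $I$. Suppose that
\[
\tilde f_i\equiv f_i+\sum_{|\alpha|=e}T^\alpha h_{i\alpha}\pmod{(T)^{e+1}}
\]
for some $e\geq 1$ and some $h_{i\alpha}\in S$. If $\sum s_if_i=0$ in $S$, then flatness gives
\[
\sum s_i\tilde f_i\in\tilde I\cap(T)^e=(T)^e\tilde I.
\]
Hence $\sum s_ih_{i\alpha}\in I$, and $f_i\mapsto h_{i\alpha}$ defines an element of $\Hom_S(I,R)_{-e}$.

For $e=1$ these maps are induced by derivations $\partial_1,\dots,\partial_r$, and the substitution $x\mapsto x-\sum_s T_s\partial_s(x)$ makes them zero. For $e\ge2$ they are already zero. In both cases we may take $h_{i\alpha}\in I$, and these terms are then removed by changing the lifts $\tilde f_i$. For degree reasons, $\tilde f_i=f_i$ after finitely many steps.
\end{proof}

\begin{thm}\label{lift}
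If $R$ is LG-quadratic, then it is G-quadratic.
\end{thm}

\begin{proof}
By Proposition~\ref{cone}, the ideal $IS[T]$ has a quadratic initial ideal for some coordinates and order on $S[T]$. Choose a basis $w_1,\dots,w_9$ of $W$ with distinct leading variables $v_1,\dots,v_9$. Order the monomials in the $w_i$ as the corresponding monomials in the $v_i$ are ordered. The substitution $w_i\mapsto v_i$ carries $\init I$ into $\init(IS[T])$. Its image generates $\init(IS[T])$, because the two ideals of $S[T]$ have the same Hilbert function. So $\init I$ is quadratic.
\end{proof}

\section{Future Directions}

By the Main Theorem, a positive answer to Question~\ref{q}, or to its LG-quadratic version, would need an order that is neither lexicographic nor reverse lexicographic, together with a degeneration that has embedded components. The proofs narrow this a little further. Theorem~\ref{lex} excludes every order that eliminates a variable. The proof of Theorem~\ref{revlex} uses the reverse lexicographic property only for the four smallest variables.

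The argument of \S\ref{curves} does not reach the remaining case, since a limit of twisted cubics need not detect an embedded point. Handling such points seems to require information about the first-order deformation of the monomial scheme, and not only about the curves it contains.

\end{document}
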